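\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[hidelinks]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cube}{\{-1,1\}^n}
\newcommand{\Rad}{\mathsf{Rad}}
\newcommand{\cc}{\mathsf c}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Markov's inequality on the Hamming cube and finite cotype}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A function $f:\{-1,1\}^n\to X$ of degree $d$ with values in a Banach space satisfies the Markov inequality $\|\Delta f\|_{L_p}\leq d^2\|f\|_{L_p}$. Eskenazis and Ivanisvili showed that this cannot be improved unless $X$ has finite cotype, and asked whether finite cotype suffices to replace $d^2$ by $o(d^2)$. We prove that it gives a bound $Cd^\alpha$ with $\alpha<2$, for every $p\in[1,\infty)$. This extends their Bernstein--Markov inequalities and their lower bound for the heat semigroup from $K$-convex spaces to all spaces of finite cotype. The result is new for scalar valued functions in $L_1$. It implies that bounded functions of degree $d$ have total $L_1$ influence $O(d^{2-c})$, improving the quadratic bound of Filmus, Hatami, Keller and Lifshitz (2016). The proof replaces analyticity of the heat semigroup by an inequality for sparse random restrictions and an induction on scales. We also determine the optimal Markov exponent for quotients of subspaces of $\ell_p$, which shows that every $\alpha\in[1,2)$ occurs for a space of cotype $2$.
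\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\|\cdot\|_X)$ be a complex Banach space and let $n\in\N$. The cube $\cube$ carries the uniform probability measure, and $\|f\|_{L_p(X)}$ denotes the corresponding $L_p$ norm of $f:\cube\to X$. With $w_A(\e)=\prod_{i\in A}\e_i$, the Walsh expansion of $f$ and its homogeneous parts are
\begin{equation}
f=\sum_{A\subseteq\{1,\ldots,n\}}\widehat f(A)w_A,\qquad \Rad_kf\eqdef\sum_{|A|=k}\widehat f(A)w_A.
\end{equation}
The function $f$ has degree at most $d$ if $\Rad_kf=0$ for all $k>d$. The partial derivatives, the Laplacian and the dilations of $f$ are
\begin{equation}
\partial_if\eqdef\sum_{A\ni i}\widehat f(A)w_A,\qquad \Delta f\eqdef\sum_{i=1}^n\partial_if,\qquad z^\Delta f\eqdef\sum_{k=0}^nz^k\Rad_kf\quad(z\in\C).
\end{equation}
The choice $z=e^{-t}$ gives the heat semigroup. For $z\in[-1,1]$ the operator $z^\Delta$ is an average of translations, hence a contraction of $L_p(X)$. Markov's inequality for the polynomial $z\mapsto z^\Delta f$ therefore shows that functions of degree at most $d$ satisfy
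\begin{equation}\label{eq:markov}
\|\Delta f\|_{L_p(X)}\leq d^2\|f\|_{L_p(X)};
\end{equation}
see \cite{FHKL16} and \cite[Theorem~4]{EI20}. In this paper we identify the spaces in which the exponent $2$ can be lowered. Section~\ref{subsec:cotype} contains the main results, Section~\ref{subsec:Kconvex} shows which exponents can occur, and Section~\ref{subsec:scalar} gives the consequences for scalar valued functions.

\subsection{Estimates for Banach spaces of finite cotype}\label{subsec:cotype}
The space $X$ has cotype $q\in[2,\infty)$ if for some $C<\infty$ all finite sequences $(x_i)$ in $X$ satisfy
\begin{equation}
\Big(\sum_i\|x_i\|_X^q\Big)^{1/q}\leq C\Big(\E\Big\|\sum_i\e_ix_i\Big\|_X^q\Big)^{1/q},
\end{equation}
where the $\e_i$ are independent random signs. It has finite cotype if this holds for some $q<\infty$. It is $K$-convex if $\Rad_1$ is bounded on $L_2(X)$ uniformly in $n$. The second property implies the first. The spaces $\ell_1$ and $L_1$ and the trace class have cotype $2$ without being $K$-convex.

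\subsubsection{Bernstein--Markov type inequalities}
Eskenazis and Ivanisvili proved that $d^2$ can be replaced in \eqref{eq:markov} by $Cd^\alpha$ with $\alpha<2$ when $X$ is $K$-convex and $1<p<\infty$ \cite[Theorem~8]{EI20}. They also proved that \eqref{eq:markov} is sharp for every $d$ when $X$ does not have finite cotype \cite[Theorem~5]{EI20}. They posed the problem of deciding whether finite cotype alone gives a bound $o(d^2)$, even for $p=2$ \cite[Section~1.2.3]{EI20}. Our main theorem solves this problem, with a power saving.

\begin{theorem}\label{thm:main}
Let $X$ be a Banach space of finite cotype and let $p\in[1,\infty)$. There exist $\alpha=\alpha(p,X)\in[1,2)$ and $C=C(p,X)<\infty$ such that, for all $n,d\in\N$, every $f:\cube\to X$ of degree at most $d$ satisfies
\begin{equation}\label{eq:main}
\|\Delta f\|_{L_p(X)}\leq Cd^{\alpha}\|f\|_{L_p(X)}.
\end{equation}
\end{theorem}

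Together with \cite[Theorem~5]{EI20} this gives a dichotomy.

\begin{corollary}
Let $X$ be a Banach space and $p\in[1,\infty)$. Let $M_d$ be the least constant that can replace $d^2$ in \eqref{eq:markov} for all $n$. If $X$ has finite cotype, then $M_d=O(d^\alpha)$ for some $\alpha<2$. Otherwise $M_d=d^2$ for every $d$.
\end{corollary}

The gradient obeys the same bound. For $K$-convex spaces and $p>1$ an averaged form of the next inequality, with an extra logarithm, is \cite[Theorem~9]{EI20}. Later refinements of the gradient estimates of \cite{EI20} are in \cite{Vol22,JLZZ26}.

\begin{corollary}\label{cor:gradient}
Under the assumptions of Theorem~\ref{thm:main},
\begin{equation}
\forall\ \delta\in\cube,\qquad \Big\|\sum_{i=1}^n\delta_i\partial_if\Big\|_{L_p(X)}\leq 2Cd^{\alpha}\|f\|_{L_p(X)}.
\end{equation}
\end{corollary}

\subsubsection{The decay of the heat semigroup}
In a general Banach space, the heat flow can reduce the norm of a function of degree $d$ by at most a factor $e^{O(d\sqrt t)}$ in time $t\leq1$. For $K$-convex spaces and $1<p<\infty$, the square root improves to a higher power of $t$ \cite[Theorems~1 and~7]{EI20}. Finite cotype is enough for this as well.

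\begin{theorem}\label{thm:heat}
The constants $\alpha$ and $C$ in Theorem~\ref{thm:main} can be chosen so that every $f:\cube\to X$ of degree at most $d$ also satisfies
\begin{equation}\label{eq:heat}
\forall\ t\geq0,\qquad\|e^{-t\Delta}f\|_{L_p(X)}\geq C^{-1}e^{-Cd\max\{t,t^{1/\alpha}\}}\|f\|_{L_p(X)}.
\end{equation}
\end{theorem}

\subsubsection{Random restrictions}
Theorems~\ref{thm:main} and~\ref{thm:heat} are proved simultaneously with a third statement. It says that, as a function of a random fraction $t$ of its variables, a function of degree $d$ grows like a polynomial of degree $O(1+dt^{1/\alpha})$.

\begin{theorem}\label{thm:restriction}
The constants $\alpha$ and $C$ in Theorem~\ref{thm:main} can be chosen so that the following holds as well. Let $t\in(0,1]$, and let $S\subseteq\{1,\ldots,n\}$ contain each index independently with probability $t$. Then every $f:\cube\to X$ of degree at most $d$ satisfies
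\begin{equation}\label{eq:restriction}
\sum_{k\geq0}5^k\Big(\E\Big\|\sum_{|A\cap S|=k}\widehat f(A)w_A\Big\|_{L_p(X)}^p\Big)^{1/p}\leq Ce^{Cdt^{1/\alpha}}\|f\|_{L_p(X)}.
\end{equation}
\end{theorem}

The proofs in \cite{EI20} rest on Pisier's theorem \cite{Pis82} that the heat semigroup is bounded and analytic on $L_p(X)$, $1<p<\infty$, when $X$ is $K$-convex. This property characterizes $K$-convexity, so it is not available here. A recent preprint \cite{OAI26} derives $K$-convexity, under the approximation property, from finite cotype of both $X$ and $X^*$. We make no assumption on $X^*$.

Our substitute is Proposition~\ref{prop:sparse}. Keep a random fraction $\rho$ of the variables of a function and average out the others. We show that the logarithm of its complex growth drops by a factor $O(\rho^\gamma)$ for every $\gamma<1$, whatever the cotype exponent of $X$. A direct use of cotype $q$ gives only $\gamma=1/q$, whereas we need $\gamma>1/2$. The proposition leads to two inequalities. The first bounds the growth of a random restriction by the growth of a denser restriction and of the backward heat flow. The second bounds the heat flow in a narrow sector by a very small power of the growth of restrictions. The maximum principle closes this system. Although the argument is effective, the resulting $\alpha$ is very close to $2$, and we do not know its optimal value even for $X=\C$ and $p=1$.

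\subsection{Optimal exponents for $K$-convex Banach spaces}\label{subsec:Kconvex}
For $q\in(1,\infty)$ set
\begin{equation}
\theta_q\eqdef2\arcsin\Big(\frac{2\sqrt{q-1}}{q}\Big).
\end{equation}
By \cite[Theorem~14]{EI20}, scalar valued functions satisfy \eqref{eq:main} with $\alpha=2-\theta_p/\pi$. The proof of that theorem applies equally to quotients of subspaces of $\ell_p$. For this class the exponent is exact.

\begin{theorem}\label{thm:sharp}
For every $q\in(1,\infty)$ there are a quotient $X_q$ of a subspace of $\ell_q$ and a constant $c_q>0$ with the following property. For every $d\in\N$ there exist $n\in\N$ and a nonzero $f:\cube\to X_q$ of degree at most $d$ such that
\begin{equation}\label{eq:sharp}
\forall\ p\in[1,\infty],\qquad\|\Delta f\|_{L_p(X_q)}\geq c_qd^{2-\frac{\theta_q}{\pi}}\|f\|_{L_p(X_q)}.
\end{equation}
Conversely, $\|\Delta f\|_{L_q(X_q)}\leq10d^{2-\theta_q/\pi}\|f\|_{L_q(X_q)}$ for all $X_q$-valued $f$ of degree at most $d$.
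\end{theorem}

For $q\in(1,2]$ the space $X_q$ is $2$-uniformly convex, so it is $K$-convex and has cotype $2$. As $q$ runs over this interval, $2-\theta_q/\pi$ takes every value in $[1,2)$. Thus the exponent in Theorem~\ref{thm:main} cannot be bounded away from $2$ in terms of $p$ and the cotype exponent alone. In particular, for no $p$ can one take $\alpha=1$ in all $K$-convex spaces, as was conjectured in \cite[Section~1.2.3]{EI20}.

\subsection{Estimates for scalar valued functions}\label{subsec:scalar}
We abbreviate the norm of $L_p(\C)$ to $\|\cdot\|_p$.

\subsubsection{Bernstein--Markov type inequalities}
The scalar exponent $2-\theta_p/\pi$ tends to $2$ as $p\to1$. Our method gives an exponent that does not.

\begin{corollary}\label{cor:scalar}
There are absolute constants $\alpha<2$ and $C<\infty$ such that \eqref{eq:main}, \eqref{eq:heat} and \eqref{eq:restriction} hold for $X=\C$ and all $p\in[1,2]$.
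\end{corollary}

In Gauss space, the Bernstein--Markov inequality conjectured in \cite{EI20b} was proved by Kosov \cite{Kos26} for even $p$, and by Chen, Chewi, Lu and Zhang \cite{CCLZ26} for all $p\geq2$. On the cube, Kosov's device of taking powers gives the following simple result, which again contrasts with Theorem~\ref{thm:sharp}.

\begin{proposition}\label{prop:powers}
For $p\in\{2,6,10,\ldots\}$ there is $C_p<\infty$ such that $\|\Delta f\|_p\leq C_pd\|f\|_p$ for every $f:\cube\to\C$ of degree at most $d$.
\end{proposition}

We do not obtain a linear bound for other values of $p$.

\subsubsection{Influences of bounded functions}
The total $L_1$ influence of $f$ is $\mathrm{Inf}^{(1)}f\eqdef\sum_i\|\partial_if\|_1$. Aaronson and Ambainis \cite{AA14} asked whether it is bounded by a polynomial in the degree when $\|f\|_\infty\leq1$. Ba\v{c}kurs and Bavarian \cite{BB14} obtained $O(d^3)$, and Filmus, Hatami, Keller and Lifshitz \cite{FHKL16} obtained $d^2$. The improvement in \cite[Corollary~16]{EI20} concerns $L_p$ influences with $p>1$ and vanishes as $p\to1$. As far as we know, the following is the first subquadratic bound for $p=1$.

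\begin{corollary}\label{cor:influence}
There are absolute constants $c>0$ and $C<\infty$ such that every $f:\cube\to\C$ of degree at most $d$ satisfies
\begin{equation}
\mathrm{Inf}^{(1)}f\leq Cd^{2-c}\|f\|_\infty.
\end{equation}
\end{corollary}

\section{Estimates for Banach spaces of finite cotype}\label{sec:cotype}

Fix a space $X$ of finite cotype and $p\in[1,\infty)$. We use this assumption through two classical facts. There are $q\in[2,\infty)$ and $\cc\geq1$ such that, for every probability measure $\mu$ and all $y_1,\ldots,y_N\in L_p(\mu;X)$,
\begin{equation}\label{eq:cotype}
N^{1/q}\min_{i\leq N}\|y_i\|\leq\cc\max_{\sigma\in\{-1,1\}^N}\Big\|\sum_{i=1}^N\sigma_iy_i\Big\|,
\end{equation}
and such that, for all $m\in\N$, all $x_1,\ldots,x_N\in X$ and independent random signs $\e_i,\e_{ij}$,
\begin{equation}\label{eq:MP}
\Big(\E\Big\|\sum_{i=1}^N\sum_{j=1}^m\e_{ij}x_i\Big\|_X^p\Big)^{1/p}\leq\cc\sqrt m\,\Big(\E\Big\|\sum_{i=1}^N\e_ix_i\Big\|_X^p\Big)^{1/p}.
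\end{equation}
The first holds because $L_p(\mu;X)$ has finite cotype, with constants independent of $\mu$. For the second, dominate the $\e_{ij}$ by Gaussian variables, sum over $j$, and apply the Maurey--Pisier theorem \cite{MP76} that Gaussian and Rademacher averages are equivalent in spaces of finite cotype. See \cite[Chapters~11 and~12]{DJT95} for both facts. The constants in this section depend on $p$ and $X$ only through $q$ and $\cc$.

We also need a standard estimate for polynomials of one variable.

\begin{lemma}\label{lem:poly}
Let $v$ be a polynomial with coefficients in a Banach space. Suppose that $\|v\|\leq a$ on $[-1,1]$ and $\|v\|\leq b$ on $\{|z|\leq4\}$. Then
\begin{equation}\label{eq:threelines}
|z|\leq\varphi\leq1\quad\Longrightarrow\quad\|v(z)\|\leq a^{1-\varphi/2}b^{\varphi/2}.
\end{equation}
In particular, all coefficients of $v$ have norm at most $\sqrt{ab}$. If $\deg v\leq l$, then
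\begin{equation}\label{eq:bernsteinwalsh}
\forall\ z\in\C,\qquad\|v(z)\|\leq(1+2|z|)^la.
\end{equation}
\end{lemma}

\begin{proof}
We may take $a$ and $b$ to be the actual maxima, so that $a\leq b$. Write $z=\sin\omega$ with $y=\mathrm{Im}\,\omega\geq0$. Then $y\leq\sinh y\leq|z|\leq\cosh y$. Since $\cosh2<4$, the three lines theorem for $v(\sin\omega)$ on $0\leq y\leq2$ gives \eqref{eq:threelines}. The function $e^{il\omega}v(\sin\omega)$ is a polynomial in $e^{i\omega}$, so the maximum principle gives $\|v(z)\|\leq e^{ly}a$. Finally, $e^y\leq1+2\sinh y$.
\end{proof}

\subsection{Sparse restrictions}
We realize all random sets of coordinates on one probability space. Give the coordinates independent labels $\ell_1,\ldots,\ell_n$, uniformly distributed in $[0,1)$, and put
\begin{equation}
Y\eqdef L_p\big([0,1)^n\times\cube;X\big).
\end{equation}
From now on $\|\cdot\|$ is the norm of $Y$. Functions on the cube are the elements of $Y$ that do not depend on the labels, and the letter $f$ is reserved for them.

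A \emph{block} is a finite union of intervals $[s,t)\subseteq[0,1)$, and $|I|$ is the length of the block $I$. Let $S_I=\{i:\ell_i\in I\}$. For $h\in Y$, expanded in the Walsh basis with coefficients depending on the labels, define
\begin{equation}
\Rad_k^Ih\eqdef\sum_{|A\cap S_I|=k}\widehat h(A)w_A,\qquad T_I(z)\eqdef\sum_{k\geq0}z^k\Rad_k^I,\qquad E_I\eqdef T_I(0).
\end{equation}
Thus $E_I$ averages over the variables in $S_I$. All these operators commute, $E_IE_J=E_{I\cup J}$, and $T_I(s)$ is a contraction for $s\in[-1,1]$. We measure growth in the variables of $S_I$ by
\begin{equation}
[h]_I\eqdef\sum_{k\geq0}5^k\|\Rad_k^Ih\|\geq\|h\|.
\end{equation}
The left side of \eqref{eq:restriction} is $[f]_I$ with $|I|=t$.

\begin{proposition}\label{prop:sparse}
For every $\gamma\in(0,1)$ there is $C_\gamma<\infty$ with the following property. Let $I\subseteq U$ be nonempty blocks such that $\theta\eqdef C_\gamma(|I|/|U|)^\gamma\leq1$. Then every $f:\cube\to X$ satisfies
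\begin{equation}\label{eq:sparse}
[E_{U\setminus I}f]_I\leq2\|f\|^{1-\theta}[f]_U^\theta.
\end{equation}
\end{proposition}

In the rest of this subsection we assume that $\|f\|=1$. For disjoint blocks $I,G$ and $R>1$ put
\begin{equation}
\Psi_R(I,G)\eqdef\log\max_{k\geq0}R^k\|\Rad_k^IE_Gf\|.
\end{equation}
The variables in $G$ have been averaged out. We will show that by giving some of them back one can make $\Psi$ grow almost linearly in $|I|$. The first step converts growth into a lower bound for a product of \emph{bounded} operators.

\begin{lemma}\label{lem:differences}
Suppose that $\Psi_{10}(I,G)>0$. Then there is an integer $k\geq\Psi_{10}(I,G)/6$ such that, if $I_1,\ldots,I_k$ is a partition of $I$ into blocks of equal length,
\begin{equation}\label{eq:differences}
\Big\|\prod_{j=1}^k\frac{\mathrm{Id}-E_{I_j}}{2}\,E_Gf\Big\|\geq\delta_0^k,\qquad\text{where }\delta_0\eqdef\frac1{3000}.
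\end{equation}
\end{lemma}

\begin{proof}
Let $h=E_Gf$ and $h_l=\Rad_l^Ih$, and let $k$ maximize $10^k\|h_k\|$. The maximum exceeds $1$, so $k\geq1$. We have
\begin{equation}
\sum_l4^l\|h_l\|\leq b\eqdef2\cdot10^k\|h_k\|.
\end{equation}
Lemma~\ref{lem:poly} for $T_I(z)h$ gives $\|h_k\|^2\leq b$, that is, $\|h_k\|\leq2\cdot10^k$. Hence $\Psi_{10}(I,G)\leq\log(2\cdot100^k)\leq6k$.

Let $H=\prod_j(\mathrm{Id}-E_{I_j})h$. This product retains exactly the Walsh functions that have a variable in each $S_{I_j}$. Condition on $\e$, on $S_I$ and on the labels outside $I$. The conditional expectation of $T_I(z)H$ is
\begin{equation}
v(z)=\sum_l\pi_lz^lh_l,
\end{equation}
where $\pi_l\in[0,1]$ is the probability that $l$ independent uniform balls occupy all of $k$ boxes. Thus $\|v\|\leq\|H\|$ on $[-1,1]$ and $\|v\|\leq b$ on $\{|z|\leq4\}$. Since $\pi_k=k!/k^k\geq e^{-k}$, Lemma~\ref{lem:poly} gives $e^{-2k}\|h_k\|^2\leq b\|H\|$. As $\|h_k\|\geq10^{-k}$, we obtain $\|H\|\geq\frac12(100e^2)^{-k}$. This implies \eqref{eq:differences}, because $400e^2<3000$.
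\end{proof}

Let $B$ be a block. An \emph{average on $B$} is a finite convex combination of operators $E_\omega$, where the $\omega\subseteq B$ are blocks. A \emph{filter on $B$} is a finite real combination
\begin{equation}
Q=\sum_{\omega\subseteq B}c_\omega E_\omega\qquad\text{with}\qquad\sum_\omega|c_\omega|\leq1,\quad\sum_\omega c_\omega=0.
\end{equation}
Averages and filters are contractions. To a filter $Q$ we associate the average
\begin{equation}
P=\sum_\omega|c_\omega|E_\omega+\Big(1-\sum_\omega|c_\omega|\Big)\mathrm{Id}.
\end{equation}
Then $P+sQ$ is an average on $B$ for every $s\in[-1,1]$, and $E_BP=E_B$.

We say that $Q$ has \emph{order $r$} if $Q\,\Rad_j^B=0$ for all $j<r$. For example, $(\mathrm{Id}-E_B)/2$ has order $1$. A product of $l$ filters of order $r$ on disjoint blocks has order $lr$ on any block containing them. Indeed, a Walsh function with fewer than $lr$ variables in the large block has fewer than $r$ in one of the small ones.

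A piecewise translation $\tau$ of $[0,1)$ onto itself acts on the labels. This gives an isometry of $Y$ that conjugates $E_\omega$ to $E_{\tau(\omega)}$. In this way a filter has a \emph{copy}, of the same order, on every block of the same length. Call $h\in Y$ \emph{symmetric on $B$} if it is fixed by every $\tau$ that is the identity outside $B$. The function $f$ is symmetric on every block, and symmetry on $B$ is preserved by $E_\omega$ whenever $\omega\cap B=\varnothing$.

The next lemma is the only place where \eqref{eq:cotype} is used. It extracts the linear term of a Riesz product by means of a measure dual to Bernstein's inequality. This device is familiar from Pisier's logarithmic bound for the $K$-convexity constant (see \cite[Chapter~14]{MS86}), and similar dualities are used throughout \cite{EI20}.

\begin{lemma}\label{lem:riesz}
Let $1\leq m\leq N$. Let $B^1,\ldots,B^N$ be disjoint blocks of equal length, with union $\overline B$. Let $Q=Q^1$ be a filter on $B^1$, let $Q^i$ be a copy of it on $B^i$, and let $P^i$ be the associated averages. If $h\in Y$ is symmetric on $\overline B$, then there is a filter $Z$ on $\overline B$ of the form
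\begin{equation}\label{eq:Z}
Z=\sum_{\substack{J\subseteq\{1,\ldots,N\}\\|J|>m}}c_J\prod_{i\in J}Q^i\prod_{i\notin J}P^i,\qquad|c_J|\leq1,
\end{equation}
such that
\begin{equation}\label{eq:riesz}
\|QE_{\overline B\setminus B^1}h\|\leq\cc N^{-1/q}\big(m\|h\|+2N\|Zh\|\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $y_i=Q^i\prod_{j\neq i}P^jh$. By the symmetry of $h$,
\begin{equation}
\|y_i\|\geq\|E_{\overline B\setminus B^i}y_i\|=\|Q^iE_{\overline B\setminus B^i}h\|=\|QE_{\overline B\setminus B^1}h\|.
\end{equation}
Choose signs $\sigma_i$ attaining the maximum in \eqref{eq:cotype}, and set $V(s)=\prod_i(P^i+s\sigma_iQ^i)$. For $s\in[-1,1]$ this is an average on $\overline B$. Since $V'(0)h=\sum_i\sigma_iy_i$,
\begin{equation}\label{eq:usecotype}
\|QE_{\overline B\setminus B^1}h\|\leq\cc N^{-1/q}\|V'(0)h\|.
\end{equation}
Bernstein's inequality states that $|v'(0)|\leq m\max_{[-1,1]}|v|$ for real polynomials $v$ of degree at most $m$. By duality in this finite dimensional space, there is a finitely supported real measure $\nu$ on $[-1,1]$, of total variation at most $m$, with $\int v\diff\nu=v'(0)$ for all such $v$. Define
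\begin{equation}
Z\eqdef\frac1{2N}\Big(V'(0)-\int V(s)\diff\nu(s)\Big).
\end{equation}
As a combination of the $E_\omega$, this operator has coefficients with sum zero and with sum of absolute values at most $(N+m)/(2N)\leq1$. So it is a filter. When $V(s)$ is expanded in powers of $s$, the terms of degree at most $m$ cancel. This gives \eqref{eq:Z} with $|c_J|\leq m/(2N)$. Finally, $\|V'(0)h\|\leq m\|h\|+2N\|Zh\|$, and \eqref{eq:riesz} follows from \eqref{eq:usecotype}.
\end{proof}

We now apply this to many blocks in succession. Since $Z$ is a contraction, the second term in \eqref{eq:riesz} has to be used for a definite proportion of them.

\begin{lemma}\label{lem:many}
Let $Q_1,\ldots,Q_k$ be filters on disjoint blocks $B_1,\ldots,B_k$ of length $b$, and let $G$ be a block disjoint from them. Suppose that $\delta\in(0,1]$ and $m,N\in\N$ satisfy
\begin{equation}
\|Q_1\cdots Q_kE_Gf\|\geq\delta^k,\qquad N\geq(4\cc m/\delta)^q,\qquad|G|\geq kNb.
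\end{equation}
Then there are an integer $k'$ with $k/\log_2(2N)\leq k'\leq k$, a block $G'\subseteq G$ with $|G\setminus G'|\leq kNb$, and filters $Z_1,\ldots,Z_{k'}$ such that
\begin{equation}
\|Z_1\cdots Z_{k'}E_{G'}f\|\geq(2N)^{-k'}.
\end{equation}
The $Z_j$ are filters on disjoint blocks of length $Nb$ contained in $B_1\cup\cdots\cup B_k\cup(G\setminus G')$. Each has the form \eqref{eq:Z}, with $Q$ equal to one of $Q_1,\ldots,Q_k$.
\end{lemma}

\begin{proof}
Enlarge each $B_j$ to a block $\overline B_j$ by adding $N-1$ blocks of length $b$ taken from $G$, keeping all blocks disjoint. Let $G'$ be what remains of $G$. Then
\begin{equation}
Q_1\cdots Q_kE_Gf=\prod_{j=1}^k\big(Q_jE_{\overline B_j\setminus B_j}\big)E_{G'}f.
\end{equation}
We modify the $k$ factors one at a time. At step $j$ the current vector is $y=Q_jE_{\overline B_j\setminus B_j}h$, where $h$ is symmetric on $\overline B_j$. Since $\cc mN^{-1/q}\leq\delta/4$, Lemma~\ref{lem:riesz} shows that
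\begin{equation}
\|h\|\geq\frac2\delta\|y\|\qquad\text{or}\qquad\|Zh\|\geq\frac1{2N}\cdot\frac2\delta\|y\|.
\end{equation}
In the first case delete the $j$-th factor, and otherwise replace it by $Z$. If $k'$ factors are replaced in total, then
\begin{equation}
1\geq\|Z_1\cdots Z_{k'}E_{G'}f\|\geq2^k(2N)^{-k'},
\end{equation}
which proves both inequalities.
\end{proof}

The main step uses Lemma~\ref{lem:many} twice. The first application produces filters of a large order $r$, at a cost polynomial in $r$. The second multiplies their number by a factor exponential in $r$. The loss in norm that this causes is paid for by the high order.

\begin{lemma}\label{lem:step}
For every $\gamma\in(0,1)$ there is $\Lambda\geq2$ with the following property. Let $I,G$ be disjoint blocks with $\Psi_{10}(I,G)>0$ and $|G|\geq\Lambda|I|$. Then there are disjoint blocks $I'\subseteq I\cup G$ and $G'\subseteq G$ such that $|I'|\geq2|I|$, $|G\setminus G'|\leq\Lambda|I|$ and
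\begin{equation}\label{eq:step}
\Psi_2(I',G')\geq\Big(\frac{|I'|}{|I|}\Big)^\gamma\Psi_{10}(I,G).
\end{equation}
\end{lemma}

\begin{proof}
For an integer $r\geq6$ put
\begin{equation}
L=\big\lceil(4\cc r/\delta_0)^q\big\rceil,\qquad m=\big\lfloor2^{r/(5q)}\big\rfloor,\qquad N=\big\lceil(8\cc mL)^q\big\rceil,\qquad\Lambda=2NL.
\end{equation}
Here $L$ grows polynomially in $r$, $m$ grows exponentially, and $N$ is at most $2^{r/5}$ times a polynomial in $r$. We can therefore fix $r$ so large that
\begin{equation}\label{eq:parameters}
2L\leq2N\leq2^{r/4}\qquad\text{and}\qquad(m/r^2)^{1-\gamma}\geq6L.
\end{equation}

Take $k$ from Lemma~\ref{lem:differences} and let $b=|I|/k$. Apply Lemma~\ref{lem:many} to \eqref{eq:differences}, with $(\delta_0,r,L)$ in the role of $(\delta,m,N)$. We get $k_1\in[k/r,k]$ filters on disjoint blocks of length $Lb$, and the corresponding norm is at least $(2L)^{-k_1}$. By \eqref{eq:Z} these filters have order $r$.

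Apply Lemma~\ref{lem:many} to them, now with the parameters $(1/(2L),m,N)$. The two applications together need length at most $L|I|+NL|I|\leq\Lambda|I|$ from $G$. We obtain $k_2\geq k/r^2$, a block $G'$ and filters $Z_j$ with
\begin{equation}
\|Z_1\cdots Z_{k_2}E_{G'}f\|\geq(2N)^{-k_2}.
\end{equation}
Expand each $Z_j$ according to \eqref{eq:Z}. Observe that
\begin{equation}
\sum_{\varnothing\neq J\subseteq\{1,\ldots,N\}}(2N)^{-|J|}=\Big(1+\frac1{2N}\Big)^N-1<1.
\end{equation}
Hence there are sets $J_1,\ldots,J_{k_2}$, each with more than $m$ elements, whose term in the expansion has norm at least $(2N)^{-k_2-l}$, where
\begin{equation}
l\eqdef|J_1|+\cdots+|J_{k_2}|\geq mk_2\geq mk/r^2.
\end{equation}
Deleting the coefficients and the averages from this term does not decrease its norm. What remains is $WE_{G'}f$, where $W$ is a product of $l$ filters of order $r$ on disjoint blocks of length $Lb$. Let $I'$ be the union of these $l$ blocks. Then $W$ has order $lr$ on $I'$, so by \eqref{eq:parameters},
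\begin{equation}
2^{-lr/2}\leq(2N)^{-2l}\leq\|WE_{G'}f\|\leq\sum_{j\geq lr}\|\Rad_j^{I'}E_{G'}f\|\leq2^{1-lr}e^{\Psi_2(I',G')}.
\end{equation}
Since $r\geq6$, it follows that $\Psi_2(I',G')\geq l$.

Finally, let $\lambda=|I'|/|I|=lL/k$. Then $\lambda\geq m/r^2\geq2$. Using $k\geq\Psi_{10}(I,G)/6$ and \eqref{eq:parameters}, we get
\begin{equation}
\Psi_2(I',G')\geq\frac{\lambda k}{L}\geq\frac{\lambda}{6L}\Psi_{10}(I,G)\geq\lambda^\gamma\Psi_{10}(I,G).\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
Let $C_\gamma=(4\Lambda)^\gamma$, so that the hypothesis reads $|I|\leq|U|/(4\Lambda)$. Put $I_0=I$ and $G_0=U\setminus I$. Since $[E_{G_0}f]_I\leq2e^{\Psi_{10}(I_0,G_0)}$, it suffices to prove that
\begin{equation}\label{eq:goal}
\Psi_{10}(I_0,G_0)\leq\theta\log[f]_U.
\end{equation}
We may assume that the left side is positive.

As long as $|I_j|\leq|U|/(4\Lambda)$, let $(I_{j+1},G_{j+1})$ be the pair obtained from $(I_j,G_j)$ by Lemma~\ref{lem:step}. Its hypotheses hold at each step. Positivity is preserved because $\Psi_{10}\geq\Psi_2$. Since the lengths $|I_j|$ at least double,
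\begin{equation}
|U\setminus G_j|\leq|I_0|+\Lambda\sum_{i<j}|I_i|\leq2\Lambda|I_j|\leq|U|/2,
\end{equation}
and so $|G_j|\geq\Lambda|I_j|$. The process stops at some $j\geq1$ with $|I_j|>|U|/(4\Lambda)$. By \eqref{eq:step},
\begin{equation}
\Psi_2(I_j,G_j)\geq\Big(\frac{|I_j|}{|I|}\Big)^\gamma\Psi_{10}(I_0,G_0)\geq\theta^{-1}\Psi_{10}(I_0,G_0).
\end{equation}
On the other hand $I_j\subseteq U$, so $z\mapsto T_{I_j}(z)\Rad_l^Uf$ has degree at most $l$. Cauchy's estimate and \eqref{eq:bernsteinwalsh} give, for every $k$,
\begin{equation}
2^k\|\Rad_k^{I_j}E_{G_j}f\|\leq\max_{|z|=2}\|T_{I_j}(z)f\|\leq\sum_l5^l\|\Rad_l^Uf\|=[f]_U.
\end{equation}
Thus $\Psi_2(I_j,G_j)\leq\log[f]_U$, and \eqref{eq:goal} follows.
\end{proof}

\subsection{Small complex dilations}
In every Banach space, \eqref{eq:threelines} bounds $\|T_U(z)f\|$ for small $z$ by $\|f\|^{1-\eta}[f]_U^\eta$ with $\eta$ of order $|z|$. Proposition~\ref{prop:sparse} allows us to make $\eta$ much smaller than $|z|$.

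\begin{proposition}\label{prop:dense}
There are $m_0\in\N$ and $C_0<\infty$ such that for every integer $m\geq m_0$ the number $\eta\eqdef C_0m^{-5/4}$ is at most $1$, and for every block $U$ and every $f:\cube\to X$,
\begin{equation}\label{eq:dense}
|z|\leq1/m\quad\Longrightarrow\quad\|T_U(z)f\|\leq4\|f\|^{1-\eta}[f]_U^\eta.
\end{equation}
\end{proposition}

\begin{proof}
It suffices to treat $U=[0,1)$. For general $U$, fix the labels and the variables outside $S_U$, apply this case to the remaining variables, and integrate using the inequalities of H\"older and Minkowski. We omit the subscript $U$ and write $f_k=\Rad_kf$.

Extend $f$ to a multi-affine function on $\R^n$. Define $F$ on $\{-1,1\}^{n\times m}$ by
\begin{equation}
F\big((\e_{ij})\big)\eqdef f(\overline\e),\qquad\overline\e_i=\frac1m\sum_{j=1}^m\e_{ij}.
\end{equation}
The $\overline\e_i$ are independent, symmetric and bounded by $1$, so $\|F\|\leq\|f\|$. Moreover $\Rad_kF=f_k(\overline\e)$. We claim that
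\begin{equation}\label{eq:decouple}
\|f_k(\overline\e)\|\leq\Big(\frac{e\cc}{\sqrt m}\Big)^k\|f_k\|.
\end{equation}
This is a standard decoupling argument, in the spirit of \cite{Kwa87}. For $k\geq1$ and a coloring $\chi:\{1,\ldots,n\}\to\{1,\ldots,k\}$, let $f_k^\chi$ be the sum of the terms of $f_k$ that have exactly one variable of each color. Then
\begin{equation}
f_k^\chi(\e)=\E_\sigma\big[\sigma_1\cdots\sigma_k\,f_k\big((\sigma_{\chi(i)}\e_i)_i\big)\big],\qquad\E_\chi f_k^\chi=\frac{k!}{k^k}f_k,
\end{equation}
where $\sigma\in\{-1,1\}^k$ and $\chi$ are uniform. The first identity gives $\|f_k^\chi\|\leq\|f_k\|$. Applying \eqref{eq:MP} to one color at a time gives $\|f_k^\chi(\overline\e)\|\leq(\cc/\sqrt m)^k\|f_k^\chi\|$. The second identity now yields \eqref{eq:decouple}.

Let $\varphi=10e\cc/\sqrt m$ and $\theta=C_{3/4}m^{-3/4}$, and choose $m_0$ so that both are at most $1$. By \eqref{eq:decouple}, Cauchy's estimate and \eqref{eq:threelines},
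\begin{equation}\label{eq:growthF}
[F]\leq\sum_k(\varphi/2)^k\|f_k\|\leq2\max_{|z|=\varphi}\|z^\Delta f\|\leq2\|f\|^{1-\varphi/2}[f]^{\varphi/2}.
\end{equation}

Next, label the $nm$ variables of $F$ and take $I=[0,1/m)$. Then $\Rad_k^IE_{[0,1)\setminus I}F=f_k(\xi)$, where
\begin{equation}
\xi_i=\frac1m\sum_{j:\ \ell_{ij}\in I}\e_{ij}.
\end{equation}
The $\xi_i$ are independent, symmetric and identically distributed. With probability $(1-1/m)^{m-1}\geq1/e$ the sum has exactly one term, so $\E|\xi_i|\geq1/(em)$. Write $\xi_i$ in distribution as $\e_i|\xi_i|$ with independent signs, and average over the moduli. Jensen's inequality gives $\|f_k(\xi)\|\geq(em)^{-k}\|f_k\|$. For $|z|\leq1/m$, Proposition~\ref{prop:sparse} and \eqref{eq:growthF} therefore give
\begin{equation}
\|z^\Delta f\|\leq\sum_km^{-k}\|f_k\|\leq[E_{[0,1)\setminus I}F]_I\leq2\|F\|^{1-\theta}[F]^\theta\leq4\|f\|^{1-\theta\varphi/2}[f]^{\theta\varphi/2}.
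\end{equation}
This is \eqref{eq:dense} with $C_0=5e\cc\,C_{3/4}$.
\end{proof}

\subsection{The induction on scales}

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:heat} and~\ref{thm:restriction}]
Fix $n$ and $d$, and let $\mathcal P\subseteq L_p(X)$ be the space of functions of degree at most $d$. For $t\in(0,1]$ and $z\in\C$ define
\begin{equation}
K(t)\eqdef\sup_{f\in\mathcal P\setminus\{0\}}\log\frac{[f]_{[0,t)}}{\|f\|},\qquad u(z)\eqdef\log\big\|(1-z)^\Delta\big\|_{\mathcal P\to\mathcal P}.
\end{equation}
Both functions are nonnegative, and $u$ is continuous and subharmonic. By \eqref{eq:bernsteinwalsh} we have $10^k\|\Rad_k^If\|\leq21^d\|f\|$ for $f\in\mathcal P$, and $\|(1-z)^\Delta f\|\leq5^d\|f\|$ for $|z|\leq1$. Hence
\begin{equation}\label{eq:apriori}
K(t)\leq4d\quad(0<t\leq1),\qquad u(z)\leq2d\quad(|z|\leq1).
\end{equation}
Fix $M\geq2$ and then an integer $m\geq m_0$ such that $\theta=C_{3/4}M^{-3/4}$ and $\eta=C_0m^{-5/4}$ satisfy
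\begin{equation}\label{eq:choice}
\theta M^{9/16}\leq\frac12,\qquad16Mm\eta\leq\frac14.
\end{equation}
These choices do not depend on $n$ or $d$.

\smallskip
\noindent\emph{Step 1: bounding $K$ by $u$.} We claim that
\begin{equation}\label{eq:Kbyu}
0<t\leq\frac1{2M}\quad\Longrightarrow\quad K(t)\leq1+u(-2Mt)+\theta K(Mt).
\end{equation}
Let $I=[0,t)$ and $U=[0,Mt)$. For $f\in\mathcal P$ put $g=(1+2Mt)^\Delta f\in\mathcal P$. The conditional expectation of $E_{U\setminus I}g$ given $\e$ and $S_I$ is $T_{[t,1)}(s)g$, where
\begin{equation}
s=\frac{1-Mt}{1-t}\geq s_0\eqdef\frac1{1+2Mt}.
\end{equation}
Applying the contraction $T_I(s_0)T_{[t,1)}(s_0/s)$ to this vector gives back $f$. Both operations commute with $\Rad_k^I$. By Proposition~\ref{prop:sparse},
\begin{equation}
[f]_I\leq[E_{U\setminus I}g]_I\leq2\|g\|e^{\theta K(Mt)}\leq2e^{u(-2Mt)+\theta K(Mt)}\|f\|,
\end{equation}
which proves \eqref{eq:Kbyu}.

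\smallskip
\noindent\emph{Step 2: bounding $u$ by $K$.} The expectation of $T_{[0,t)}(w)f$ over the labels is $(1-t+tw)^\Delta f$. Put $\phi=\arctan(1/m)$. Every nonzero $z$ with $|\arg z|\leq\phi$ can be written as $t(1-w)$ with $t=\mathrm{Re}\,z$ and $|w|\leq1/m$. So Proposition~\ref{prop:dense} gives
\begin{equation}\label{eq:ubyK}
0<|z|\leq1,\ \ |\arg z|\leq\phi\quad\Longrightarrow\quad u(z)\leq2+\eta K(\mathrm{Re}\,z).
\end{equation}

\smallskip
\noindent\emph{Step 3: the maximum principle.} Set
\begin{equation}
a\eqdef\frac12+\frac{\phi}{4\pi}\in\Big(\frac12,\frac9{16}\Big],\qquad\kappa\eqdef\sup_{0<t\leq1}\frac{K(t)}{1+dt^a},\qquad D\eqdef8m(2+\eta\kappa).
\end{equation}
By \eqref{eq:apriori}, $\kappa$ is finite. Let $\Omega=\{0<|z|<1:\ |\arg(-z)|<\pi-\phi\}$, and consider the harmonic function $H(z)=\mathrm{Re}\,((-z)^a)$ on $\Omega$. Since $a(\pi-\phi)\leq\frac\pi2-\frac\phi4$ and $\phi\geq\frac{\pi}{4m}$,
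\begin{equation}
\forall\ z\in\overline\Omega,\qquad|z|^a\geq H(z)\geq|z|^a\sin\frac\phi4\geq\frac{|z|^a}{8m}.
\end{equation}
It follows that the inequality
\begin{equation}
u(z)\leq2+\eta\kappa+Dd\,H(z)
\end{equation}
holds on $\partial\Omega$. On the two segments this comes from \eqref{eq:ubyK}, on the circular arc from \eqref{eq:apriori}, and at the origin from $u(0)=0$. By the maximum principle it holds in $\Omega$. Using \eqref{eq:ubyK} in the rest of the disc, we conclude that
\begin{equation}\label{eq:ubound}
|z|\leq1\quad\Longrightarrow\quad u(z)\leq D(1+d|z|^a).
\end{equation}

Insert \eqref{eq:ubound} into \eqref{eq:Kbyu}. For $t\leq1/(2M)$, \eqref{eq:choice} gives
\begin{equation}
\frac{K(t)}{1+dt^a}\leq1+2MD+\theta M^a\kappa\leq1+32Mm+\frac34\kappa.
\end{equation}
For $t>1/(2M)$ the same ratio is at most $8M$, by \eqref{eq:apriori}. Therefore $\kappa\leq4(1+32Mm)$. In particular, $\kappa$ and $D$ are bounded independently of $n$ and $d$.

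\smallskip
\noindent\emph{Conclusion.} Let $\alpha=1/a\in[1,2)$. The bound on $\kappa$ is Theorem~\ref{thm:restriction}. The derivative of $(1-z)^\Delta f$ at $z=0$ is $-\Delta f$, so Cauchy's estimate on the circle $|z|=d^{-\alpha}$ and \eqref{eq:ubound} give
\begin{equation}
\|\Delta f\|\leq e^{2D}d^\alpha\|f\|.
\end{equation}
This is Theorem~\ref{thm:main}. For Theorem~\ref{thm:heat} we must bound the norm of $e^{t\Delta}$ on $\mathcal P$. If $t\leq\log2$, then $e^t-1\leq\min\{1,2t\}$, and \eqref{eq:ubound} bounds this norm by $e^{D(1+2dt^a)}$. If $t\geq\log2$, then \eqref{eq:bernsteinwalsh} bounds it by $(1+2e^t)^d\leq e^{3td}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gradient}]
Let $S\subseteq\{1,\ldots,n\}$. Fix the variables outside $S$, apply Theorem~\ref{thm:main} to the others, and integrate. This gives $\|\sum_{i\in S}\partial_if\|\leq Cd^\alpha\|f\|$. Now use this for $S=\{i:\delta_i=1\}$ and for its complement.
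\end{proof}

\section{Optimal exponents for $K$-convex Banach spaces}

In this section $q\in(1,\infty)$ is a Lebesgue exponent and $q^*=q/(q-1)$. Write $\tau_\e u(\delta)=u(\e_1\delta_1,\ldots,\e_n\delta_n)$, $(u*v)(\e)=\E[(\tau_\e u)v]$ and $\mathbf 1=(1,\ldots,1)$. The Fig\`a-Talamanca--Herz norm of $g:\cube\to\C$ is
\begin{equation}
\|g\|_{A_q}\eqdef\inf\Big\{\sum_j\|u_j\|_q\|v_j\|_{q^*}:\ g=\sum_ju_j*v_j\Big\},
\end{equation}
where the sums are finite. Define
\begin{equation}
\mathcal M_d\eqdef\sup\big\{|\Delta g(\mathbf 1)|:\ n\in\N,\ \deg g\leq d,\ \|g\|_{A_q}<1\big\}.
\end{equation}
Since $w_A=w_A*w_A$ and $\|g\|_\infty\leq\|g\|_{A_q}$, we have $d\leq\mathcal M_d\leq d^2$.

\begin{lemma}\label{lem:herz}
There is $c_q'>0$ such that $\mathcal M_d\geq c_q'd^{2-\theta_q/\pi}$ for every $d\in\N$.
\end{lemma}

\begin{proof}
We may assume that $q\neq2$. By the Hahn--Banach theorem, for each $n$ there is a linear functional $\xi_n$ of norm at most $\mathcal M_d$ on $A_q$ such that $\xi_n(g)=\Delta g(\mathbf 1)$ whenever $\deg g\leq d$. Put
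\begin{equation}
G_n(\zeta)\eqdef\xi_n\Big(\prod_{i=1}^n\Big(1+\frac{\zeta\e_i}{n}\Big)\Big).
\end{equation}
If $\zeta=ab$, the product is the convolution of $\prod_i(1+a\e_i/\sqrt n)$ and $\prod_i(1+b\e_i/\sqrt n)$. These are the usual test functions for complex hypercontractivity \cite{Wei79}. Thus
\begin{equation}\label{eq:Gn}
|G_n(ab)|\leq\mathcal M_d\Big\|1+\frac{a\e_1}{\sqrt n}\Big\|_q^n\,\Big\|1+\frac{b\e_1}{\sqrt n}\Big\|_{q^*}^n.
\end{equation}
Taylor's formula gives
\begin{equation}\label{eq:taylor}
\|1+z\e_1\|_q=1+\tfrac12\big((q-1)(\mathrm{Re}\,z)^2+(\mathrm{Im}\,z)^2\big)+o(|z|^2)\qquad(z\to0),
\end{equation}
and likewise for $q^*$. In particular, both norms are at most $e^{O(|z|^2)}$ for all $z\in\C$. Taking $a=b$ in \eqref{eq:Gn} shows that $|G_n(\zeta)|\leq\mathcal M_de^{\beta|\zeta|}$ for some $\beta=\beta(q)\geq1$. A subsequence of $(G_n)$ therefore converges locally uniformly to an entire function $G$ satisfying the same bound.

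For $k\leq d$, the $k$-th Taylor coefficient of $G_n$ is $k\binom nkn^{-k}$, which tends to $k/k!$. Hence $G(\zeta)-\zeta e^\zeta$ vanishes to order at least $d+1$ at the origin. Let $R=2\mathcal M_d$ and $c=e^{-\beta-1}$. The Schwarz lemma on the disc $|\zeta|\leq d$ gives
\begin{equation}\label{eq:small}
|\zeta|\leq cd\quad\Longrightarrow\quad|G(\zeta)-\zeta e^\zeta|\leq Re^{\beta d}c^d=Re^{-d}.
\end{equation}

Now take $a=x+iy$ and $b=(q-1)x-iy$ with $x,y\in\R$, so that
\begin{equation}
\zeta=ab=(q-1)x^2+y^2+i(q-2)xy.
\end{equation}
By \eqref{eq:taylor}, the right side of \eqref{eq:Gn} tends to $\mathcal M_de^{\mathrm{Re}\,\zeta}$. These points $\zeta$ fill the sector $\Sigma=\{|\arg\zeta|\leq\psi\}$, where $\tan\psi=|q-2|/(2\sqrt{q-1})$. Equivalently, $\psi=(\pi-\theta_q)/2$. So $|e^{-\zeta}G(\zeta)|\leq R/2$ on $\Sigma$.

On $\Sigma$ we also have $|\zeta+R|\geq\max\{|\zeta|,R\}$. Hence the function
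\begin{equation}
\Phi(\zeta)\eqdef\frac{e^{-\zeta}G(\zeta)-\zeta}{\zeta+R}
\end{equation}
satisfies $|\Phi|\leq3/2$ on $\Sigma$ and $|\Phi(R)|\geq1/4$. By \eqref{eq:small}, $|\Phi|\leq e^{-d}$ on the arc $\Sigma\cap\{|\zeta|=cd\}$.

Let $\lambda=\pi/(2\psi)$. The function $\Phi(\zeta)\exp(d(cd/\zeta)^\lambda)$ is bounded and analytic on $\Sigma\cap\{|\zeta|\geq cd\}$, and its modulus is at most $3/2$ on the boundary. By the maximum principle it obeys the same bound at $\zeta=R$. This gives $d(cd/R)^\lambda\leq\log6<2$, that is,
\begin{equation}
2\mathcal M_d=R\geq cd\,(d/2)^{1/\lambda}.
\end{equation}
Since $1/\lambda=1-\theta_q/\pi$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We use the connection between $A_q$ and quotients of subspaces of $L_q$, which goes back to Herz \cite{Her71}. Fix $d$, and choose $g$ of degree at most $d$ with $\|g\|_{A_q}<1$ and $|\Delta g(\mathbf 1)|\geq\mathcal M_d/2$. After rescaling the terms in a representation of $g$, we can write
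\begin{equation}
g(\e)=\langle\tau_\e u,v\rangle\eqdef\sum_{j=1}^N\E[(\tau_\e u_j)v_j],
\end{equation}
where $u=(u_j)$ and $v=(v_j)$ lie in the unit balls of $L_q(\ell_q^N)$ and $L_{q^*}(\ell_{q^*}^N)$ respectively. Set
\begin{equation}
V=\mathrm{span}\{\tau_\e u:\ \e\in\cube\},\qquad V_0=\{h\in V:\ \langle\tau_\e h,v\rangle=0\text{ for all }\e\},\qquad W_d=V/V_0.
\end{equation}
Define $f:\cube\to W_d$ by $f(\e)=\tau_\e u+V_0$. Then $\|f(\e)\|_{W_d}\leq1$ for every $\e$.

The coefficient $\widehat f(A)$ is the class of $\widehat u(A)w_A$, and $\langle\tau_\e(\widehat u(A)w_A),v\rangle=\widehat g(A)w_A(\e)$. So $f$ has degree at most $d$. The vector $\Delta f(\e)$ is the class of $\tau_\e\Delta u$. The functional $h\mapsto\langle\tau_\e h,v\rangle$ vanishes on $V_0$, has norm at most $1$, and takes the value $\langle\Delta u,v\rangle=\Delta g(\mathbf 1)$ on this vector. Hence $\|\Delta f(\e)\|_{W_d}\geq\mathcal M_d/2$ for every $\e$.

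Let $X_q$ be the $\ell_q$ sum of the spaces $W_d$. It is a quotient of a subspace of $\ell_q$, and \eqref{eq:sharp} follows from Lemma~\ref{lem:herz}.

For the converse we use the proof of \cite[Theorem~14]{EI20}, which relies on \cite{Wei79,IN22,EI20b}. It represents $\Delta$ on functions of degree at most $d$ as $\int z^\Delta\diff\nu(z)$. Here $\nu$ is a complex measure of total variation at most $10d^{2-\theta_q/\pi}$, supported on the set of $z$ for which $z^\Delta$ is a contraction of $L_q(\C)$. Such a contraction is also a contraction of $L_q(\ell_q)$ by Fubini's theorem, and this property passes to subspaces and quotients of the target.
\end{proof}

\section{Estimates for scalar valued functions}

\begin{proof}[Proof of Corollary~\ref{cor:scalar}]
For $X=\C$ and $p\in[1,2]$, Khintchine's inequality gives \eqref{eq:cotype} and \eqref{eq:MP} with $q=2$ and an absolute constant $\cc$. The constants of Section~\ref{sec:cotype} depend only on $q$ and $\cc$.
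\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:powers}]
Write $p=2k$ with $k$ odd. By treating real and imaginary parts separately, we may assume that $f$ is real. For $x,y\in\R$,
\begin{equation}
(x-y)(x^{p-1}-y^{p-1})=x^p+y^p-xy(x^{p-2}+y^{p-2})\leq2(x^k-y^k)^2.
\end{equation}
For $xy\geq0$ this follows from the arithmetic-geometric mean inequality. For $xy<0$ the middle expression is at most $2(x^p+y^p)$, and $x^ky^k<0$.

Let $g$ be real of degree at most $d$. Then $g^k$ has degree at most $kd$, so Parseval's identity gives
\begin{equation}
\E[g^{p-1}\Delta g]=\sum_i\E[\partial_ig\cdot\partial_i(g^{p-1})]\leq2\sum_i\|\partial_i(g^k)\|_2^2\leq pd\,\|g\|_p^p.
\end{equation}
Applying this to $g=e^{t\Delta}f$ and integrating in $t$ shows that $\|e^{t\Delta}f\|_p\leq e^{ptd}\|f\|_p$. The heat semigroup is bounded and analytic on $L_p(\C)$ uniformly in $n$ \cite{Pis82}, so $\|\Delta e^{-t\Delta}h\|_p\leq C_p't^{-1}\|h\|_p$ for all $h$ and $t>0$. Take $t=1/d$ and $h=e^{t\Delta}f$.
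\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:influence}]
We follow the scheme of \cite{FHKL16} and \cite[Section~4]{EI20}. Let $t>0$. We may assume that $f$ is real, and we extend it to a multi-affine function on $[-1,1]^n$, which is bounded by $\|f\|_\infty$. Choose $\vartheta\in(0,\pi/2)$ with $\cos\vartheta=e^{-t}$. For $\e,\delta\in\cube$, the function
\begin{equation}
s\longmapsto f\big(\e_1\cos(\vartheta+\delta_1s),\ldots,\e_n\cos(\vartheta+\delta_ns)\big)
\end{equation}
is a trigonometric polynomial of degree at most $d$. Its derivative at $0$ is $-\tan\vartheta\sum_i\delta_i\partial_ie^{-t\Delta}f(\e)$. Bernstein's inequality thus gives the following case of an inequality of Sarantopoulos \cite{Sar91}:
\begin{equation}\label{eq:sarantopoulos}
\forall\ \e\in\cube,\qquad\sum_{i=1}^n|\partial_ie^{-t\Delta}f(\e)|\leq\frac{d}{\sqrt{e^{2t}-1}}\|f\|_\infty.
\end{equation}
Let $\alpha$ and $C$ be as in Corollary~\ref{cor:scalar}, and take $t=d^{-\alpha}$. Applying \eqref{eq:heat} with $p=1$ to each $\partial_if$, and then \eqref{eq:sarantopoulos}, we obtain
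\begin{equation}
\mathrm{Inf}^{(1)}f\leq Ce^C\sum_{i=1}^n\|e^{-t\Delta}\partial_if\|_1\leq Ce^Cd^{1+\alpha/2}\|f\|_\infty.
\end{equation}
This proves the corollary with $c=1-\alpha/2$.
\end{proof}

\end{document}
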